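# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR $L^p$-VARIATIONS OF MULTIFRACTAL FRACTIONAL RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Ludeña showed that the even $L^p$-variations of a multifractal fractional random walk with Hurst exponent $1/2<H<3/4$ obey a central limit theorem, conditionally on the underlying multifractal random measure. We give a short proof under the same hypotheses. A suitably centered sum of local functionals of the measure splits exactly into two martingales, one running from left to right and one from right to left. This replaces the approximation at an intermediate scale on which earlier proofs rest. The limiting variance is an explicit multiple of the total mass of a second multifractal random measure.

**1. Introduction.** Multifractal random walks model signals whose increments have moments that scale with a nonlinear exponent. They are built from the multifractal random measures (MRM) of Bacry and Muzy [2]. Integrating the density that defines an MRM $M$ against fractional Brownian motion leads to the multifractal fractional random walk (MFRW) $X$ of Ludeña [6].

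The scaling exponent of $X$ is usually estimated from the structure function
$$\frac1m\sum_{j=1}^m|X_{j/m}-X_{(j-1)/m}|^p .$$
The main result of [6], Theorem 3.1, states that along $m=2^n$ this quantity is asymptotically Gaussian given $M$, once it is conditionally centered and normalized. The difficulty lies in the almost sure convergence of the conditional variance, which is a sum of strongly dependent functionals of $M$.

For discrete cascades, limits of this kind were found by Ossiander and Waymire [10]. There, the parts of the cascade below distinct dyadic intervals are independent. For an MRM they are not, because the cones above distinct intervals overlap at large scales. Ludeña [6] therefore cuts the cones at an intermediate scale. The part below the cut has finite range of dependence, while the part above must be shown to be nearly constant on each small interval. Two errors result, and the position of the cut has to balance them. Duvernet [5] developed this method for the masses of dyadic intervals, and Ludeña and Soulier [7] treated the MFRW in the same spirit when the observation horizon grows.

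The aim of this paper is to prove the theorem without the cut. Regard a point of the space-scale half-plane as an interval. If the noise is revealed in increasing order of left endpoints, and then in decreasing order of right endpoints, any centered sum of local functionals becomes the sum of two martingales. Hence it obeys the variance bound for independent summands, up to a factor 2 (Lemma 2.2). We have not found this inequality in the literature on cascades, although forward–backward decompositions are familiar for symmetric Markov processes [8].

With this inequality the MRM can be handled like a discrete cascade. One strong law covers all integrable functionals, and it applies to the conditional variance block by block. We need no estimate on the oscillation of the field, no formula for its joint moments and no moment of $X$ beyond order $2p$. The only specialized results quoted in the proof are the existence theorem for an MRM and the diagram formula for Gaussian cumulants.

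Section 2 recalls the construction of the MRM and proves the martingale inequality and the strong law. Section 3 proves the central limit theorem. Section 4 deduces the expansion used for statistical inference.

**2. Multifractal random measures.** As in [6], the integral scale is $T=1$. Equip $S^+=\mathbb R\times(0,\infty)$ with the measure $\mu(ds,dk)=k^{-2}\,ds\,dk$. Let $P$ be an independently scattered, infinitely divisible random measure on $S^+$ with
$$\mathbb E e^{qP(B)}=e^{\psi(q)\mu(B)},\qquad \psi(1)=0 .$$
Put $f(k)=\min(k,1)$. To the point $(s,k)$ attach the interval with endpoints $x=s-f(k)/2$ and $y=s+f(k)/2$. Define
$$L(t)=\{x<t\},\qquad R(t)=\{y>t\},\qquad A_l(t)=L(t)\cap R(t)\cap\{k\ge l\}.$$
The sets $A_l(t)$ are the cones of [2].

We use the following existence theorem ([2], Theorems 1 and 2). As $l\to0$, the measures $e^{P(A_l(t))}dt$ on $[0,1]$ converge weakly a.s. to a measure $M$, which a.s. does not charge any given point. If $\psi(s)<s-1$ for some $s>1$, then $\mathbb EM[0,1]=1$.

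For a Borel set $B\subset S^+$, let $\mathcal G(B)$ be the completed $\sigma$-field generated by the restriction of $P$ to $B$. If $\xi$ is integrable and $\mathcal G(B)$-measurable, then
$$\mathbb E[\xi\mid\mathcal G(B')]=\mathbb E[\xi\mid\mathcal G(B\cap B')], \tag{1}$$
because $\mathcal G(B'\setminus B)$ is independent of $\mathcal G(B)$.

Let $\mathcal D_n$ be the family of the $2^n$ closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, and let $\mathcal D=\bigcup_{n\ge0}\mathcal D_n$. For $I=[t,t']\in\mathcal D$, set
$$U(I)=L(t')\cap R(t),\qquad C(I)=L(t)\cap R(t').$$
Thus $U(I)$ consists of the intervals that meet $I$, and $C(I)$ of those that cover $I$.

2.1. *Factorization over an interval.* The first lemma is the exact scaling of [2], in the pathwise form that Barral and Jin [3] gave for slightly different cones.

LEMMA 2.1. *Let $I=[t,t+\lambda]\in\mathcal D$. Then $\mu(C(I))=\log(1/\lambda)$, and a.s.*
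$$M(t+\lambda B)=\lambda e^{P(C(I))}M^I(B)\quad\text{for all Borel }B\subset[0,1],$$
*where $M^I$ has the law of $M$ and is $\mathcal G(U(I)\setminus C(I))$-measurable. In particular, $M^I$ is independent of $\mathcal G(C(I))$.*

PROOF. Let $l\le1$ and $u_1\le\dots\le u_h$ in $[0,1]$, and put $v=u_h-u_1$. The intersection of the cones $A_l(u_i)$ has measure
$$\varrho_l(v)=\int_l^\infty (f(k)-v)_+\frac{dk}{k^2}=\begin{cases}\log(1/l)+1-v/l,& v\le l,\\ \log(1/v),& v\ge l.\end{cases}$$
Since $C(I)=A_\lambda(t)\cap A_\lambda(t+\lambda)$, this gives the value of $\mu(C(I))$.

For $u\in[0,1]$ we have $C(I)\subset A_{\lambda l}(t+\lambda u)\subset U(I)$. Put $A'_l(u)=A_{\lambda l}(t+\lambda u)\setminus C(I)$. The intersection of the sets $A'_l(u_i)$ has measure $\varrho_{\lambda l}(\lambda v)-\log(1/\lambda)=\varrho_l(v)$. The joint law of $P$ on finitely many sets is determined by the measures of their intersections. So the processes $P(A'_l(u))$ and $P(A_l(u))$, $u\in[0,1]$, have the same law. Now let $l\to0$ in
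$$e^{P(A_{\lambda l}(t+\lambda u))}\,du=e^{P(C(I))}\,e^{P(A_l'(u))}\,du,$$
recalling that $M$ does not charge the endpoints of $I$. The measure $M^I$ is the limit of $e^{P(A'_l(u))}du$. □

2.2. *Two martingales.* The next inequality is the key to the proof.

LEMMA 2.2. *For each $I\in\mathcal D_n$, let $\xi_I$ be square integrable and $\mathcal G(U(I))$-measurable, and put $\bar\xi_I=\mathbb E[\xi_I\mid\mathcal G(C(I))]$. Then*
$$\mathbb E\Big(\sum_{I\in\mathcal D_n}(\xi_I-\bar\xi_I)\Big)^2\le2\sum_{I\in\mathcal D_n}\mathbb E\xi_I^2 .$$

PROOF. For $I=[t,t']$, put $\eta_I=\mathbb E[\xi_I\mid\mathcal G(L(t))]$.

The variable $\xi_I-\eta_I$ is $\mathcal G(L(t'))$-measurable and is centered given $\mathcal G(L(t))$. The sets $L(t)$ increase with $t$. So these variables are martingale differences when the intervals are read from left to right.

By (1), $\eta_I$ is $\mathcal G(L(t)\cap R(t))$-measurable. By (1) again and the tower property,
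$$\mathbb E[\eta_I\mid\mathcal G(R(t'))]=\mathbb E[\eta_I\mid\mathcal G(L(t)\cap R(t'))]=\bar\xi_I .$$
Thus $\eta_I-\bar\xi_I$ is $\mathcal G(R(t))$-measurable and is centered given $\mathcal G(R(t'))$. The sets $R(t)$ decrease with $t$. So these variables are martingale differences when the intervals are read from right to left.

Each of the two families is therefore orthogonal, and the left-hand side is at most
$$2\sum_I\big[\mathbb E(\xi_I-\eta_I)^2+\mathbb E(\eta_I-\bar\xi_I)^2\big]=2\sum_I\mathbb E(\xi_I-\bar\xi_I)^2\le 2\sum_I\mathbb E\xi_I^2. \qquad\square$$

As a first use, we recover a known zero–one law.

LEMMA 2.3. *If $\mathbb EM[0,1]=1$, then $M[0,1]>0$ a.s.*

PROOF. Let $\pi=\mathbb P(M=0)<1$ and $\xi_I=\mathbf 1\{M^I=0\}$, so that $\bar\xi_I=\pi$. On the event $\{M=0\}$ every $\xi_I$ equals 1. Lemma 2.2 gives $\pi\,4^n(1-\pi)^2\le2\cdot2^n$ for all $n$. Hence $\pi=0$. □

2.3. *A strong law.* Fix $q>0$ such that
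$$q\psi'(q)<\psi(q)+1. \tag{2}$$
As in [6], the existence of $\psi'(q)$ includes the finiteness of $\psi$ near $q$ (but see Remark 3.2).

The random measure $qP-\psi(q)\mu$ is of the same type as $P$, with exponent $\psi_q(s)=\psi(qs)-s\psi(q)$. We have $\psi_q(1)=0$, and (2) says that $\psi_q'(1)<1$. So we may fix $s>1$ with
$$\delta:=s-1-\psi_q(s)>0. \tag{3}$$
Let $M^{(q)}$ be the corresponding MRM and let $W=M^{(q)}[0,1]$. By the existence theorem and Lemma 2.3, $\mathbb EW=1$ and $W>0$ a.s. Lemma 2.1, applied to $M^{(q)}$, gives
$$W=\sum_{I\in\mathcal D_n}Q_IW^I,\qquad Q_I:=|I|^{1+\psi(q)}e^{qP(C(I))}, \tag{4}$$
where $W^I$ is a $\mathcal G(U(I)\setminus C(I))$-measurable copy of $W$. For $I\in\mathcal D_n$,
$$\mathbb EQ_I=2^{-n},\qquad \mathbb EQ_I^s=2^{-n(1+\delta)}. \tag{5}$$

The following proof uses truncation and a tilted random walk, both classical for branching processes (see, e.g., [9]). Lemma 2.2 takes the place of independence.

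LEMMA 2.4. *Let $F\ge0$ be integrable. For each $I\in\mathcal D$, let $F_I$ be $\mathcal G(U(I)\setminus C(I))$-measurable, with the law of $F$. Then a.s.*
$$\max_{I\in\mathcal D_n}Q_IF_I\to0\qquad\text{and}\qquad\sum_{I\in\mathcal D_n}Q_IF_I\to \mathbb E(F)\,W .$$

PROOF. *Step 1.* We show that
$$\sum_{I\in\mathcal D}\mathbb E\min(Q_I^2F_I^2,1)<\infty. \tag{6}$$
The sets $C([0,2^{-n}])$ increase from the empty set, gaining measure $\log2$ at each step. Hence $\Lambda_n=\log Q_{[0,2^{-n}]}$ is a random walk started at 0, with $2\mathbb Ee^{\Lambda_1}=1$. Let $\hat{\mathbb P}$ be the law of the walk with step distribution $2e^{z}\,\mathbb P(\Lambda_1\in dz)$, so that $\hat{\mathbb E}\phi(\Lambda_n)=2^n\mathbb E[e^{\Lambda_n}\phi(\Lambda_n)]$.

By the Markov property at the first visit, the $\hat{\mathbb P}$-expected number of visits to any interval of length 1 is at most
$$\sum_n\hat{\mathbb P}(|\Lambda_n|\le1)\le e^{s-1}\sum_n\hat{\mathbb E}e^{(s-1)\Lambda_n}=e^{s-1}\sum_n2^{-n\delta}<\infty. \tag{7}$$
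Consequently, for every $z>0$,
$$\sum_{I\in\mathcal D}\mathbb E\min(Q_I^2z^2,1)=z\sum_n\hat{\mathbb E}e^{-|\Lambda_n+\log z|}\le cz,$$
where $c$ does not depend on $z$. Since $F_I$ is independent of $Q_I$, integrating over the law of $F$ gives (6).

*Step 2.* By (6), $\sum_{I\in\mathcal D}\min(Q_I^2F_I^2,1)$ is a.s. finite. This proves the first assertion. Taking $F=1$, it also shows that $Q_n^*:=\max_{I\in\mathcal D_n}Q_I\to0$.

Put $\xi_I=Q_IF_I\mathbf 1\{Q_IF_I\le1\}$. Almost surely, $\xi_I=Q_IF_I$ for all but finitely many $I$. By Lemma 2.2 and (6), the variables $\sum_{I\in\mathcal D_n}(\xi_I-\bar\xi_I)$ have summable second moments, so they tend to 0 a.s. Moreover,
$$\bar\xi_I=Q_Ih(Q_I),\qquad h(z):=\mathbb E[F\,\mathbf 1\{zF\le1\}],$$
and for $I\in\mathcal D_n$ we have $\mathbb EF\ge h(Q_I)\ge h(Q^*_n)\to\mathbb EF$. Therefore, a.s.,
$$\sum_{I\in\mathcal D_n}Q_IF_I=(\mathbb EF+o(1))\sum_{I\in\mathcal D_n}Q_I+o(1). \tag{8}$$
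For the choice $F_I=W^I$, the left-hand side equals $W$ by (4). Hence $\sum_{I\in\mathcal D_n}Q_I\to W$ a.s. Inserting this in (8) completes the proof. □

**3. Even moments of the increments.** Let $1/2<H<3/4$, and let $p$ be a positive even integer. With $C_H>0$ a constant, put
$$\langle I,J\rangle=C_H\int_I\int_J|u-v|^{2H-2}M(du)M(dv).$$
Given $M$, the MFRW $X$ is the centered Gaussian process with covariance $\langle[0,t],[0,t']\rangle$. We write $\mathbb E_M$ for conditional expectation given $M$. The hypotheses of [6], in force from now on, are:

- H1: $H-\psi(2)/2>1/2$.
- H1-$2p$: $\mathbb E|X_1-X_0|^{2p}<\infty$.
- A($p$): $2p\psi'(2p)<\psi(2p)+1$.

Condition A($p$) is (2) for $q=2p$, and $Q_I$ and $W$ now refer to this value of $q$. Condition H1 gives $\psi(2)<1$. So $\mathbb EM[0,1]=1$, and by Lemmas 2.1 and 2.3 every dyadic interval has positive mass a.s.

Let $m_n=2^n$ and $I_{j,n}=[(j-1)/m_n,j/m_n]$, and let $\Delta X_j$ be the increment of $X$ over $I_{j,n}$. Its conditional standard deviation and the conditional correlations are
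$$a_{j,n}=\langle I_{j,n},I_{j,n}\rangle^{1/2},\qquad\rho_n(j,k)=\frac{\langle I_{j,n},I_{k,n}\rangle}{a_{j,n}a_{k,n}} .$$
Write $a=a_{1,0}$. Condition H1-$2p$ says that $e_0:=\mathbb Ea^{2p}<\infty$. With $c_p$ the $p$th absolute moment of a standard normal variable, the statistic under study is
$$Z_n(p)=\frac1{\sqrt{m_n}}\sum_{j=1}^{m_n}\big(|\Delta X_j|^p-c_pa_{j,n}^p\big).$$

Expand $G(z)=|z|^p-c_p=\sum_{r=2}^pg_rH_r(z)$ in the monic Hermite polynomials. Set
$$Y_j=\Delta X_j/a_{j,n},\qquad b_{j,n}=m_n^{pH-(1+\psi(2p))/2}a_{j,n}^p,\qquad V_n(r)=\sum_{j,k}b_{j,n}b_{k,n}\rho_n(j,k)^r .$$
In the notation of [6], $V_n(r)=m_n^{2pH-\psi(2p)}\Gamma_n(r,p)$. We have
$$m_n^{pH-\psi(2p)/2}Z_n(p)=\sum_jb_{j,n}G(Y_j), \tag{9}$$
and the conditional variance of (9) is $\sum_rg_r^2\,r!\,V_n(r)$.

The next bound and its proof are from [6].

LEMMA 3.1. *Let $\bar\rho(u)=\max(|u|-1,1)^{2H-2}$. Then $0\le\rho_n(j,k)\le\bar\rho(j-k)$.*

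PROOF. Only the case $|j-k|\ge2$ needs an argument. Bounding the kernel by its extreme values gives
$$\langle I_{j,n},I_{k,n}\rangle\le C_H\Big(\frac{|j-k|-1}{m_n}\Big)^{2H-2}M(I_{j,n})M(I_{k,n}),\qquad a_{j,n}^2\ge C_Hm_n^{2-2H}M(I_{j,n})^2 .$$
Divide the first bound by $a_{j,n}a_{k,n}$ and use the second. □

Since $H<3/4$, the tail sums $\tau_i=\sum_{u\ge i}\bar\rho(u)^2$ are finite and tend to 0.

LEMMA 3.2. *Almost surely, $\max_jb_{j,n}\to0$. For each $r\ge2$, the limit $\kappa_r=\lim_d\mathbb EV_d(r)$ exists in $(0,\infty)$, and $V_n(r)\to\kappa_rW$ a.s.*

PROOF. A superscript $I$ will mark a quantity computed from $M^I$ instead of $M$. Let $I=[t,t+\lambda]\in\mathcal D_n$. Lemma 2.1 gives
$$\langle t+\lambda J,\,t+\lambda J'\rangle=\lambda^{2H}e^{2P(C(I))}\langle J,J'\rangle^I .$$
Hence, if $I_{j,n+d}$ and $I_{j',n+d}$ are the $i$th and $i'$th of the $2^d$ equal parts of $I$, then
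$$b_{j,n+d}=Q_I^{1/2}\,b^I_{i,d},\qquad\rho_{n+d}(j,j')=\rho_d^I(i,i'). \tag{10}$$
For $d=0$ this reads $b_{j,n}^2=Q_I(a^I)^{2p}$. The first assertion thus follows from Lemma 2.4. Also, $\mathbb Eb_{j,n}^2=2^{-n}e_0$ by (5).

Fix $r$ and drop it from the notation. For each pair of indices,
$$0\le b_{j,n}b_{k,n}\rho_n(j,k)^r\le\tfrac12(b_{j,n}^2+b_{k,n}^2)\,\bar\rho(j-k)^2. \tag{11}$$
Together with the diagonal terms, this gives $e_0\le\mathbb EV_d\le2\tau_0e_0$ for all $d$.

Now fix $d$, and group the indices in $V_{n+d}$ into blocks of length $2^d$, one for each $I\in\mathcal D_n$. By (10), the pairs within the block of $I$ contribute exactly $Q_IV_d^I$. For pairs in different blocks we use (11). Seen from the $i$th index of a block, the other blocks begin at distance $i$ on the left and $2^d+1-i$ on the right. Therefore
$$\sum_{I\in\mathcal D_n}Q_IV_d^I\le V_{n+d}\le\sum_{I\in\mathcal D_n}Q_I(V_d^I+\Theta_d^I),\qquad\Theta_d:=\sum_{i=1}^{2^d}(\tau_i+\tau_{2^d+1-i})\,b_{i,d}^2 .$$
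Lemma 2.4 applies to both bounds. It shows that a.s., for every $d$,
$$\mathbb EV_d\le\liminf_n\frac{V_n}W\le\limsup_n\frac{V_n}W\le\mathbb EV_d+\mathbb E\Theta_d .$$
Finally, $\mathbb E\Theta_d=2e_0\,2^{-d}\sum_{i=1}^{2^d}\tau_i\to0$. So $V_n/W$ and $\mathbb EV_d$ converge to the same limit, which lies in $[e_0,2\tau_0e_0]$. □

It remains to control the higher cumulants of (9), by a graph estimate in the tradition of Breuer and Major [4] and Avram [1].

We use the diagram formula ([11], Chapter 7). Let $N_1,\dots,N_\ell$ be jointly Gaussian standard variables, and attach $r_v$ half-edges to each vertex $v\in\{1,\dots,\ell\}$. The joint cumulant of $H_{r_1}(N_1),\dots,H_{r_\ell}(N_\ell)$ is the sum, over the pairings of half-edges that form a connected multigraph without loops, of the product of $\mathbb E N_vN_{v'}$ over the edges $\{v,v'\}$.

LEMMA 3.3. *Let $\theta_n=\max_k\sum_jb_{j,n}\rho_n(j,k)$. For $\ell\ge3$, the $\ell$th conditional cumulant of (9) is at most $c\,\theta_n^{\ell-2}V_n(2)$ in absolute value, where $c$ depends only on $\ell$ and $G$.*

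PROOF. By multilinearity and the diagram formula, the cumulant is a fixed finite linear combination of sums
$$\sum_{j_1,\dots,j_\ell}\ \prod_{v=1}^\ell b_{j_v,n}\prod_{e}\rho_e,\qquad\text{where }\rho_e=\rho_n(j_v,j_{v'})\text{ for }e=\{v,v'\}.$$
In each sum, $e$ runs over the edges of a connected loopless multigraph with all degrees at least 2.

Such a graph has at least $\ell$ edges, so it contains a spanning tree $\mathcal T$ and a further edge $e'$. Let $e''$ be an edge of $\mathcal T$ on the cycle closed by $e'$. Exchanging $e''$ for $e'$ gives a second spanning tree $\mathcal T'$. Since $0\le\rho_e\le1$ and $2\rho_{e'}\rho_{e''}\le\rho_{e'}^2+\rho_{e''}^2$,
$$\prod_e\rho_e\le\frac12\,\rho_{e''}\prod_{e\in\mathcal T}\rho_e+\frac12\,\rho_{e'}\prod_{e\in\mathcal T'}\rho_e .$$
Each term on the right corresponds to a tree with one doubled edge. Remove the leaves that are not endpoints of that edge one at a time, summing over their indices. Each of these $\ell-2$ sums costs at most a factor $\theta_n$. The sum over the last two indices is $V_n(2)$. □

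We can now prove Theorem 3.1 of [6].

THEOREM 3.1. *Let $1/2<H<3/4$, let $p$ be a positive even integer, and assume* H1, H1-$2p$ *and* A($p$). *Then a.s., for all $\gamma\in\mathbb R$,*
$$\mathbb E_M\big(e^{i\gamma m_n^{pH-\psi(2p)/2}Z_n(p)}\big)\to e^{-\gamma^2\Gamma(p)/2},$$
*where*
$$\Gamma(p)=\sum_rg_r^2\,r!\,\lim_nV_n(r)=\Big(\sum_rg_r^2\,r!\,\kappa_r\Big)M^{(2p)}[0,1]$$
*is integrable and a.s. positive.*

PROOF. The properties of $\Gamma(p)$ follow from Lemma 3.2 and those of $W$. Fix a realization of $M$ for which the conclusions of Lemma 3.2 hold for $2\le r\le p$. The conditional law of (9) is centered, and its variance tends to $\Gamma(p)$.

For any $K\ge1$, Lemma 3.1 and the Cauchy–Schwarz inequality give
$$\theta_n\le(2K+1)\max_jb_{j,n}+\Big(2\tau_K\sum_jb_{j,n}^2\Big)^{1/2}.$$
Here $\sum_jb_{j,n}^2\le V_n(2)$, which is bounded in $n$. Letting $n\to\infty$ and then $K\to\infty$, we get $\theta_n\to0$.

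By Lemma 3.3, every cumulant of order at least 3 tends to 0. So the conditional moments of (9) converge to those of $N(0,\Gamma(p))$. The normal law is determined by its moments, and the result follows. □

REMARK 3.1. The theorem holds for every real $p>0$, since parity was used only to make $G$ a polynomial. In general $G=\sum_{r\ge2}g_rH_r$ in $L^2$ of the Gaussian law, and the proof applies to each partial sum over $r\le r_0$. The remainder in (9) has conditional variance at most $V_n(2)\sum_{r>r_0}g_r^2r!$. Almost surely this tends to 0 as $r_0\to\infty$, uniformly in $n$.

REMARK 3.2. If $\psi$ is infinite to the right of $q=2p$, the theorem still holds with the left derivative in A($p$). Indeed, (3) was used only twice. It gave $\mathbb EW=1$, which by [3], Theorem 1.1 and Section 1.5, is equivalent to $\psi_q'(1-)<1$. It also gave the finiteness of the first series in (7). That series still converges, because under $\hat{\mathbb P}$ the walk has drift $(\psi_q'(1-)-1)\log2<0$ and is therefore transient.

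**4. A statistical consequence.** The expansion on which [6] bases confidence intervals follows from the same strong law. Put
$$S_n(p)=m_n^{pH-\psi(p)-1}\sum_j|\Delta X_j|^p,\qquad B_n(p)=\mathbb E_MS_n(p),\qquad\beta=\tfrac12+\psi(p)-\tfrac12\psi(2p).$$

COROLLARY 4.1. *Under the hypotheses of Theorem 3.1, we have $\beta>0$ and, a.s.,*
$$B_n(p)\to B(p):=c_p\,\mathbb E(a^p)\,M^{(p)}[0,1]>0 .$$
*Moreover, the conditional law of $m_n^\beta\log(S_n(p)/B_n(p))$ converges a.s. to $N(0,\Gamma(p)/B(p)^2)$.*

PROOF. By convexity, $q\psi'(q)-\psi(q)$ is nondecreasing for $q>0$, so (2) holds on $(0,2p]$. Hence $(1+\psi(q))/q$ is strictly decreasing there, which gives $\beta>0$.

By Lemma 2.1, $B_n(p)=c_p\sum_{I\in\mathcal D_n}Q_I(a^I)^p$, with $Q_I$ now formed for $q=p$. Lemma 2.4 gives its limit. Finally, $m_n^\beta(S_n(p)-B_n(p))$ equals (9), so the last claim follows from Theorem 3.1 and the delta method. □
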